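# A short proof of the approximation theorem for bribery with uncertain votes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Xu, Xu, Gao and Shi gave an additive approximation scheme for plurality bribery in which bribed votes may go uncounted. We prove a stronger theorem with one elementary inequality and one dynamic program, using no limit theorem. The running time is $n^{O(1/\varepsilon)}$ for any number of candidates and any margin of victory. We also prove their companion hardness theorem, and show that it depends on how the probabilities are encoded.

## 1. Introduction

### The problem

There are $n\ge2$ voters and $m\ge2$ candidates $c_1,\dots,c_m$. Let $V_j$ be the set of voters who support $c_j$. Candidate $c_1$ leads, the briber wants $c_m$ to win, and the margin is $r=|V_1|-|V_m|$.

Bribing a voter $i\notin V_m$ costs $q_i\ge0$ and removes that vote from its candidate. Independently with probability $p_i$, the vote is then counted for $c_m$; otherwise it is discarded. A set $I$ of bribed voters is *affordable* if its total price is at most the budget $Q\ge0$. Let $W(I)$ be the probability that $c_m$ gets strictly more votes than every rival. The *bribed voter uncertainty* problem (BVU) asks for an affordable set maximizing $W$. We write $\mathrm{OPT}$ for the maximum.

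For $x\in[0,1]^d$, let $S(x)$ be a sum of independent Bernoulli variables with means $x_1,\dots,x_d$, and put $F_k(x)=\Pr[S(x)\ge k]$. With $p_I=(p_i)_{i\in I}$, we have

$$
W(I)=F_{k(I)}(p_I),\qquad k(I)=1+\max_{j<m}|V_j\setminus I|-|V_m|.
$$

Throughout, $0<\varepsilon\le 1/2$. Running times omit a fixed polynomial factor in the input length.

### Previous results

Chen et al. [1, Theorems 4 and 2] state an algorithmic theorem and a companion hardness theorem.

> **Theorem A.** An affordable set $I$ with $W(I)\ge\mathrm{OPT}-\varepsilon$ can be found in time $r^{O(mr/\varepsilon)}+n^{O(m^5/\varepsilon^5)}$.
>
> **Theorem B.** Even for $m=2$, there is no constant-factor approximation in polynomial time unless $\mathrm P=\mathrm{NP}$, and none in FPT time with parameter $r$ unless $\mathrm{FPT}=\mathrm W[1]$.

Most of their paper is the proof of Theorem A. It reduces BVU to a multi-block knapsack problem and treats four regimes separately, using two dynamic programs and the Berry–Esseen theorem. They leave the case of unbounded $m$ open.

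The shortest other route I know is to adapt De's scheme for Bernoulli stochastic knapsack [2]. That scheme rests on the moment-matching theorem of Daskalakis and Papadimitriou [3], which rests in turn on Roos's Krawtchouk expansion [4]. Those tools can also remove the dependence on $m$ and $r$, and De's running time has a better dependence on $\varepsilon$ than ours.

Related schemes that summarize a set by a short signature appear in [5, 6, 7]. The recent scheme of [7] uses histograms and Le Cam's Poisson approximation for small thresholds, and a second method for large ones.

### What is new

The main contribution is a short, self-contained proof of the following theorem.

**Theorem 1.** *For arbitrary $m$ and $r$, an affordable set $I$ with $W(I)\ge\mathrm{OPT}-\varepsilon$ can be found deterministically in time $n^{O(1/\varepsilon)}$.*

This implies Theorem A and settles the case of unbounded $m$. **Sections 2 and 3 contain the entire proof.** We compare two Bernoulli sums directly, without approximating either by a normal, Poisson or binomial law. The comparison holds for every mean, variance and threshold, so there are no regimes to separate.

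Several ideas are borrowed. Grouping probabilities into intervals while preserving their sum, and splitting them at $1/2$, both appear in [3]. Interpolating Bernoulli parameters is classical; see [8] for a recent use. The characteristic-function estimate and the knapsack-style dynamic program are standard.

The rest of the paper concerns Theorem B and is not needed for Theorem 1. Section 4 proves Theorem B by a condensed form of the original reduction, with its implicit encoding assumption made explicit. The appendix proves a result that appears to be new: if the probabilities are ordinary binary fractions, BVU has a *multiplicative* approximation scheme. Thus the encoding assumption cannot be dropped.

## 2. The inequality

**Lemma 1.** *Let $x,y\in[0,1]^d$ satisfy $|x_i-y_i|\le\eta$ for all $i$. Suppose the indices are partitioned into sets $A$ and $B$, with $x_i,y_i\le\frac12$ on $A$ and $x_i,y_i\ge\frac12$ on $B$. Put*

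$$
\Delta=\Big|\sum_{i\in A}(y_i-x_i)\Big|+\Big|\sum_{i\in B}(y_i-x_i)\Big|.
$$

*Then $|F_k(y)-F_k(x)|\le3\eta+\Delta$ for every integer $k$.*

*Proof.* Let $u=(1-t)x+ty$ for $t\in[0,1]$. It suffices to bound $\left|\frac{d}{dt}F_k(u)\right|$ by $3\eta+\Delta$.

Let $g$ be the probability mass function of $S(u)$, and let $g_i$ be that of the same sum with its $i$th term omitted. Put

$$
v=\sum_i u_i(1-u_i),\qquad D=\max_{i,a}|g_i(a)-g_i(a-1)|.
$$

Conditioning on the $i$th term gives $\partial F_k/\partial u_i=g_i(k-1)$, and hence the first of the following identities. The same conditioning gives the second.

$$
\frac{d}{dt}F_k(u)=\sum_i(y_i-x_i)\,g_i(k-1),\qquad
g(a)=(1-u_i)\,g_i(a)+u_i\,g_i(a-1). \tag{1}
$$

By the second identity,

$$
|g_i(k-1)-g(k-1)|\le u_iD,\qquad |g_i(k-1)-g(k)|\le(1-u_i)D. \tag{2}
$$

In the first identity, replace $g_i(k-1)$ by $g(k-1)$ for $i\in A$, and by $g(k)$ for $i\in B$. These two numbers lie in $[0,1]$ and do not depend on $i$, so the new sum has absolute value at most $\Delta$. Bounding the replacement error by (2) gives

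$$
\Big|\frac{d}{dt}F_k(u)\Big|\le\Delta+\eta D\sum_i\min(u_i,1-u_i)\le\Delta+2\eta\,vD.
$$

It remains to show that $vD\le3/2$, and we may assume $v>0$. We have

$$
|1-u_j+u_je^{\mathrm i\theta}|^2=1-4u_j(1-u_j)\sin^2(\theta/2)\le e^{-4u_j(1-u_j)\sin^2(\theta/2)}.
$$

Omitting one term lowers $v$ by at most $1/4$, and $|\sin(\theta/2)|\ge|\theta|/\pi$ for $|\theta|\le\pi$. On this range, the characteristic function $\varphi_i$ of $g_i$ therefore satisfies

$$
|\varphi_i(\theta)|\le e^{-2(v-1/4)\sin^2(\theta/2)}\le\sqrt e\;e^{-2v\theta^2/\pi^2}. \tag{3}
$$

Fourier inversion and $|1-e^{\mathrm i\theta}|\le|\theta|$ now give

$$
D\le\max_i\frac1{2\pi}\int_{-\pi}^{\pi}|1-e^{\mathrm i\theta}|\,|\varphi_i(\theta)|\,d\theta
\le\frac{\sqrt e}{\pi}\int_0^\infty\theta\,e^{-2v\theta^2/\pi^2}\,d\theta
=\frac{\pi\sqrt e}{4v}<\frac{3}{2v}.\qquad\blacksquare
$$

## 3. Proof of Theorem 1

**Signatures.** Let $L=2\lceil2/\varepsilon\rceil$. Divide $[0,1]$ into the intervals $[0,\frac1L],(\frac1L,\frac2L],\dots,(1-\frac1L,1]$. The *signature* of a set $I$ records, for each interval, how many $i\in I$ have $p_i$ in that interval. It also records the two integers

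$$
\sum_{i\in I,\ p_i\le1/2}\lfloor nLp_i\rfloor
\qquad\text{and}\qquad
\sum_{i\in I,\ p_i>1/2}\lfloor nLp_i\rfloor .
$$

Signatures add over disjoint sets, and there are at most $(n+1)^L(n^2L+1)^2$ of them.

Suppose $I$ and $J$ have the same signature, and pair their members within each interval. Since $L$ is even, no interval straddles $1/2$, so Lemma 1 applies with $\eta=1/L$. Rounding $p_i$ down to $\lfloor nLp_i\rfloor/(nL)$ loses less than $1/(nL)$, so $\Delta\le(|A|+|B|)/(nL)\le1/L$. Hence

$$
|F_k(p_I)-F_k(p_J)|\le4/L\le\varepsilon\qquad\text{for every }k. \tag{4}
$$

**The algorithm.** Number the voters outside $V_m$ as $1,\dots,n'$, so that each rival's supporters are consecutive. Write $[s]=\{1,\dots,s\}$. At stage $s$, the *state* of a set $I\subseteq[s]$ consists of:

- its signature;
- the number $a$ of voters in $[s]\setminus I$ who support the same candidate as voter $s$;
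- the number $h=\max_{j<m}|(V_j\cap[s])\setminus I|$.

At stage $0$, all entries are zero. The next state is determined by the current state and the decision about voter $s+1$. Indeed, first reset $a$ to $0$ if this voter begins a new candidate's group. If the voter is bribed, add the voter's signature. Otherwise, increase $a$ by $1$ and replace $h$ by $\max(h,a)$.

Start with $\mathcal L_0=\{\varnothing\}$. To form $\mathcal L_{s+1}$, take the sets $J$ and $J\cup\{s+1\}$ for all $J\in\mathcal L_s$, and keep one cheapest set for each state. Output the affordable set in $\mathcal L_{n'}$ with the largest value of $W$. Each value $W(J)$ is computed by expanding $\prod_{i\in J}(1-p_i+p_iz)$.

**Analysis.** By induction on $s$, for every $I\subseteq[s]$ the list $\mathcal L_s$ contains a set with the same state and no greater cost. Apply this with $s=n'$ to an optimal set $I$. We obtain an affordable $J\in\mathcal L_{n'}$ with the same signature and the same $h$, and therefore $k(J)=k(I)$. By (4), $W(J)\ge\mathrm{OPT}-\varepsilon$.

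Each list has at most $(n+1)^{L+2}(n^2L+1)^2=n^{O(1/\varepsilon)}$ members, which gives the running time. $\blacksquare$

## 4. The hardness theorem

The reduction in [1] uses probabilities $2^{-b}$ in which the integer $b$ may be exponentially large. It runs in polynomial time provided such a probability may be specified by writing $b$ in binary, as in floating-point notation. We call this the *succinct encoding*.

Theorem 1 also holds in this encoding. First round every $p_i$ down to a multiple of $1/(nL)$. By (1), this lowers each $W(I)$ by at most $1/L$, so doubling $L$ suffices.

**Theorem 2** (Theorem B of [1]). *Fix $\alpha\ge1$ and $m\ge2$, and allow the succinct encoding. Suppose an algorithm always finds an affordable set $I$ with $W(I)\ge\mathrm{OPT}/\alpha$. If it runs in polynomial time, then $\mathrm P=\mathrm{NP}$. If it runs in FPT time with parameter $r$, then $\mathrm{FPT}=\mathrm W[1]$.*

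*Proof.* In Sized Subset Sum, we are given positive integers $x_1,\dots,x_s,t$ in binary and an integer $1\le d\le s$. The question is whether some $d$ of the $x_i$ sum to $t$. This problem is $\mathrm W[1]$-hard with parameter $d$ [9]. A polynomial algorithm for it would solve the NP-complete Subset Sum problem [10], by trying every $d$.

Write $x(I)=\sum_{i\in I}x_i$ and $M=1+x([s])$. We may assume $t<M$. Choose an integer $w$ with $2^w>\alpha$, and set $Q=dM-t$. Give $c_1$ one supporter for each $i\in[s]$, with

$$
q_i=M-x_i,\qquad p_i=2^{-wx_i},
$$

and $2d-1$ further supporters of price $Q+1$. Give $c_m$ exactly $s$ supporters, and all other candidates none. Then $r=2d-1$ and $k(I)=2d-|I|$.

Any $d+1$ voters in $[s]$ cost more than $dM$, so affordable sets have size at most $d$. If $|I|<d$, then $k(I)>|I|$ and $W(I)=0$. A set $I\subseteq[s]$ of size $d$ is affordable exactly when $x(I)\ge t$, and it has $W(I)=2^{-wx(I)}$.

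On a yes-instance, therefore, $\mathrm{OPT}=2^{-wt}$. Every affordable set that is not a solution has value at most $2^{-w(t+1)}<\mathrm{OPT}/\alpha$. So we can decide the instance by checking whether the algorithm's output is a solution. $\blacksquare$

## Appendix. Why Theorem 2 needs its encoding assumption

**Theorem 3.** *If each $p_i$ is given as a fraction with binary numerator and denominator, an affordable set $I$ with $W(I)\ge(1-\varepsilon)\mathrm{OPT}$ can be found in time $n^{O(1/\varepsilon)}$.*

We combine the method above with the classical device of exponential tilting. Given $\lambda>1$, put $\tau=1-1/\lambda$. Let $\Gamma$ be an independent random variable with $\Pr[\Gamma=j]=\tau\lambda^{-j}$ for $j\ge0$. Let $f_x$ be the mass function of $S(x)-\Gamma$, and let $\|\cdot\|$ denote the supremum norm.

**Lemma 2.** *There is an absolute constant $C$ with the following property. Under the hypotheses of Lemma 1, if $\delta=\eta+\Delta\le1/(2C)$, then $\|f_y-f_x\|\le2C\delta\|f_x\|$.*

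*Proof.* Keep the notation from the proof of Lemma 1. Let $f=f_u$, and let $f_i$ be the corresponding mass function with the $i$th term omitted. Write $\nabla f(a)=f(a-1)-f(a)$ and $D'=\max_i\|\nabla^2f_i\|$. Then

$$
\frac d{dt}f(a)=\sum_i(y_i-x_i)\nabla f_i(a),\qquad
\nabla f(a)=(1-u_i)\nabla f_i(a)+u_i\nabla f_i(a-1).
$$

These identities have the form (1), with $\nabla f$ and $\nabla f_i$ in place of $g$ and $g_i$. Since $\|\nabla f\|\le\|f\|$, the same replacement gives

$$
\Big|\frac d{dt}f(a)\Big|\le\Delta\|f\|+2\eta\,vD'.
$$

We claim that $vD'=O(\|f\|)$, with an absolute constant. Assume $v>0$ and put $R=\max(\sqrt v,1/\tau)\ge1$. We use three estimates.

- The function $\nabla^2f_i$ is the convolution of $\nabla g_i$ with the first difference of the mass function of $-\Gamma$. That difference has $\ell^1$ norm $2\tau$, so $vD'\le2\tau vD\le3\tau$.
- The function $f_i$ is an average of shifts of $g_i$. Fourier inversion and (3) therefore give $D'\le\frac{\sqrt e}\pi\int_0^\infty\theta^2e^{-2v\theta^2/\pi^2}\,d\theta=O(v^{-3/2})$.
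- The variance of $S(u)-\Gamma$ is at most $v+\tau^{-2}\le2R^2$. By Chebyshev's inequality, at least half its mass lies within $2R$ of its mean, on at most $5R$ integers. Thus $\|f\|\ge1/(10R)$.

The first two estimates give $vD'=O(1/R)$, and the third then proves the claim.

Hence $|\frac d{dt}f(a)|\le C\delta\|f\|$ for an absolute constant $C$. Integrating, $E=\sup_t\|f_u-f_x\|$ satisfies $E\le C\delta(\|f_x\|+E)$. The lemma follows because $C\delta\le1/2$. $\blacksquare$

*Proof of Theorem 3.* Let $N$ be the input length. Let $L=O(1/\varepsilon)$ be a sufficiently large even integer, and put $\beta=1+1/(nL)$. For each $\lambda=(1+1/n)^\ell$ with $1\le\ell\le nN+1$, define

$$
z_i=1-p_i+\lambda p_i,\qquad \tilde p_i=\lambda p_i/z_i,\qquad Z_I=\prod_{i\in I}z_i.
$$

Run the dynamic program of Section 3 with signatures computed from the $\tilde p_i$, and with one extra signature coordinate, $\sum_{i\in I}\lfloor\log_\beta z_i\rfloor$. Since $1\le z_i\le\lambda\le e^{N+1}$, this coordinate takes $O(n^2LN)$ values. All computations use rationals of polynomial length. Among all runs, output the affordable set with the largest true value $W$. The running time is as claimed.

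By construction, $\Pr[S(\tilde p_I)=b]=\lambda^b\Pr[S(p_I)=b]/Z_I$. Multiplying by $\tau\lambda^{j-b}$ and summing over $b\ge j$ gives

$$
f_{\tilde p_I}(j)=\tau\lambda^jF_j(p_I)/Z_I\qquad\text{for every set }I\text{ and integer }j. \tag{5}
$$

Now let $I$ be optimal, and put $k=k(I)$ and $T(j)=F_j(p_I)$. Every run retains an affordable set $J$ with the same state as $I$, so $k(J)=k$. If $k\le0$ or $\mathrm{OPT}=0$, this set is already optimal. Assume therefore that $k\ge1$ and $T(k)>0$.

The ratios $T(j)/T(j-1)$, with $0/0$ read as $0$, are nonincreasing in $j$. This is clear for an empty sum. Adding a Bernoulli term replaces the ratio at $j$ by a weighted average of the old ratios at $j$ and $j-1$, which preserves the property.

It follows that, for $\lambda_*=T(k-1)/T(k)$, the sequence $\lambda_*^jT(j)$ is largest at $j=k$. Also $T(k)\ge2^{-N}$, because $T(k)$ is a positive rational whose denominator divides the product of the input denominators. Thus $1\le\lambda_*\le2^N$, and some run has $\lambda_*<\lambda\le(1+1/n)\lambda_*$. In that run,

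$$
\lambda^jT(j)\le(\lambda/\lambda_*)^{j-k}\,\lambda^kT(k)\le e\,\lambda^kT(k)\qquad\text{for }j\le n,
$$

while $T(j)=0$ for $j>n$. By (5), $\|f_{\tilde p_I}\|\le e\,f_{\tilde p_I}(k)$.

Consider the set $J$ retained in this run. As in Section 3, Lemma 2 applies to $\tilde p_I$ and $\tilde p_J$ with $\delta\le2/L$. Therefore

$$
f_{\tilde p_J}(k)\ge(1-4eC/L)\,f_{\tilde p_I}(k).
$$

The extra signature coordinate gives $Z_J\ge\beta^{-n}Z_I\ge e^{-1/L}Z_I$. Applying (5) to both sets,

$$
W(J)\ge e^{-1/L}(1-4eC/L)\,W(I)\ge(1-\varepsilon)\,\mathrm{OPT},
$$

provided $L\ge(1+4eC)/\varepsilon$. $\blacksquare$
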